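\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\opi}{\overline{\pi}}
\newcommand{\cut}{\sqsubset}
\newcommand{\cuteq}{\sqsubseteq}
\newcommand{\InvL}{\operatorname{Inv}_L}
\newcommand{\InvR}{\operatorname{Inv}_R}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\lcoset}[2]{{}^{#2}\!#1}
\newcommand{\HW}{\mathcal{H}W^{(w)}}

\begin{document}

\title[The simple modules of the biHecke monoid]
{The simple modules of the biHecke monoid:\\ a short proof}
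\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Hivert, Schilling, and Thi\'ery proved that the biHecke monoid of a finite
  Coxeter group $W$ has one simple module for each $w\in W$. It is the quotient
  of a translation module $T_w$ by the submodules attached to the cutting points
  of $w$. We give a short proof of this theorem, dimension formula included,
  from linear algebra and textbook facts on Coxeter groups. One element of the
  monoid algebra acts on $T_w$ with distinct eigenvalues, and an extremal
  argument then determines all submodules of $T_w$. The structure of the
  $w$-biHecke algebra, on which the original proof depends, becomes a corollary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we give a new proof of the classification of the simple modules of
the \emph{biHecke monoid} $M(W)$ of a finite Coxeter group $W$.

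The sorting operators on $W$ generate a copy of the $0$-Hecke monoid, whose
representations were found by Norton~\cite{Norton}, and the antisorting
operators generate another. Hivert and Thi\'ery~\cite{HT} described the algebra
of linear operators generated by both families. The monoid $M(W)$ that they
generate was studied by Hivert, Schilling, and Thi\'ery~\cite{HST10,HST}. The
main result of that work \cite[Theorem~7.1]{HST} says that the simple modules
are indexed by $w\in W$ and are given by
\[
  S_w=T_w\Big/\sum_{v\cut w}T_v\,,\qquad
  \dim S_w=\Big|[1,w]_R\setminus\bigcup_{v\cut w}[1,v]_R\Big|\,.
\]
Here $T_w$ is a module with basis the right weak order interval $[1,w]_R$, and
$v$ runs over the cutting points of $w$ other than $w$. The full statement is
Theorem~\ref{theorem.simple} below.

The proof in~\cite{HST}, the only one we know of, has two parts. The simple
modules are counted by semigroup theory, through aperiodicity, Green's relations,
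and the Clifford--Munn--Ponizovski\u{\i} theorem. The radical of $T_w$ is read
off from the $w$-biHecke algebra, the image of the monoid algebra in
$\End(T_w)$. That algebra is determined by matching two bounds on its dimension.
One comes from the lattice of blocks of $w$, and the other from an explicit
family of operators triangular for Bruhat order.

The present proof needs no semigroup theory, no Bruhat order, no such family of
operators, and no lattice property of blocks or cutting points. It does not even
use that the cutting relation is transitive. There are three steps.
\begin{enumerate}
\item A filtration of the monoid algebra by length shows that each simple module
  is a quotient of some $T_w$ (Proposition~\ref{proposition.translation}).
\item Some operator acts on $T_w$ with distinct eigenvalues. Hence each submodule
  is spanned by eigenvectors, which are indexed by $[1,w]_R$
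  (Proposition~\ref{proposition.eigenbasis}).
\item An index which is maximal for a submodule is a cutting point of $w$
  (Proposition~\ref{proposition.maximal}).
\end{enumerate}
It follows that the submodules of $T_w$ are the sums of the modules $T_v$
attached to cutting points, and the theorem is a direct consequence.

Several ingredients come from~\cite{HST}, and we reprove each in the form we
need. They are the tiling of intervals, the preservation of left order, the
modules $T_w$ and their embeddings, and the idempotents of
Lemma~\ref{lemma.idempotent}. Step~(2) is a form of the multiplicity-freeness
in~\cite[Proposition~7.12]{HST}, which appears there after the main theorem and
is not used to prove it. Studying submodules through one-dimensional eigenspaces
is familiar from calibrated representations~\cite{Ram}; for a Weyl group,
$T_{w_0}$ is viewed as such a representation in~\cite{HST09}. Step~(3) is the
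counterpart of~\cite[Lemma~6.16]{HST}, and uses the same involutions. What is new
is the reduction to these three steps and the proof of~(3), where the invariance
of a single coefficient replaces the construction of operators.

\subsection{The biHecke monoid $M(W)$}

Let $W$ be a finite Coxeter group with simple reflections $(s_i)_{i\in I}$,
length function $\ell$, and longest element $w_0$. For $i\in I$ and $z\in W$, let
$z.\pi_i$ be the longer and $z.\opi_i$ the shorter of $z$ and $zs_i$. The
\emph{biHecke monoid} $M=M(W)$ is the monoid of maps $W\to W$, acting on the
right, generated by all the $\pi_i$ and $\opi_i$.

Modules are right modules over the monoid algebra $\K M$, where $\K$ is an
infinite field. This covers the characteristic zero setting of~\cite{HST};
Remark~\ref{remark.finite} extends everything to finite fields. Statement numbers
for~\cite{HST} refer to the arXiv version.

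\subsection{Outline}

Section~\ref{section.background} lists the facts on Coxeter groups that we use.
Section~\ref{section.blocks} treats cutting points, and
Section~\ref{section.monoid} the action of $M$ on $W$. The three steps are
carried out in Section~\ref{section.translation}. In
Section~\ref{section.representations} we deduce the main theorem, and then the
structure of the $w$-biHecke algebra.

\section{Background}
\label{section.background}

Everything in this section is standard; see~\cite{BB,GP,Humphreys}. We write
$\Phi^+$ for the set of positive roots and $\alpha_i$ for the simple roots.

\subsection{Weak orders and inversions}

A product in $W$ is \emph{reduced} if its length is the sum of the lengths of
its factors. We write $u\le_R z$ if $z=ua$ is reduced for some $a$, and
$u\le_L z$ if $z=au$ is reduced for some $a$. Both orders have maximum $w_0$, and
$\ell(w_0z)=\ell(w_0)-\ell(z)$. Put $[1,w]_R=\{z\mid z\le_R w\}$, and
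\[
  \InvR(z)=\{\beta\in\Phi^+\mid z\beta<0\},\qquad \InvL(z)=\InvR(z^{-1}).
\]
Then
\[
  u\le_L z\iff\InvR(u)\subseteq\InvR(z),\qquad
  u\le_R z\iff\InvL(u)\subseteq\InvL(z).
\]
An index $i$ is a \emph{descent} of $z$ if $\ell(zs_i)<\ell(z)$, or equivalently
if $\alpha_i\in\InvR(z)$. Otherwise it is an \emph{ascent}. In particular,
descent sets grow along left order.

\subsection{Parabolic subgroups}

For $J\subseteq I$, let $W_J=\langle s_j\mid j\in J\rangle$, with root system
$\Phi_J$. The group $W_J$ permutes $\Phi^+\setminus\Phi_J$. The \emph{support} of
$z$ is the set of letters in any one of its reduced words; it lies in $J$ if and
only if $z\in W_J$.

Each coset $W_Jz$ has a unique shortest element $\lcoset{z}{J}$. These elements
form the set $\lcoset{W}{J}=\{u\mid\InvL(u)\cap\Phi_J=\emptyset\}$. For
$a\in W_J$ and $u\in\lcoset{W}{J}$, the product $au$ is reduced and
\begin{equation}
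  \label{equation.inversions}
  \InvL(au)\cap\Phi_J=\InvL(a),\qquad \InvL(au)\setminus\Phi_J=a\InvL(u).
\end{equation}
Symmetrically, $zW_J$ has a unique shortest element $z^J$, and $z^J\le_R z$. We
have $z=z^J$ if and only if $z$ has no descent in $J$, if and only if
$\InvR(z)\cap\Phi_J=\emptyset$.

Finally, \emph{Deodhar's lemma} \cite[Lemma~2.1.2]{GP} states that, for
$u\in\lcoset{W}{J}$ and $i\in I$, either $us_i\in\lcoset{W}{J}$ or $us_i=s_ju$
for some $j\in J$.

\section{Blocks and cutting points}
\label{section.blocks}

In this section we show that a cutting point of $w$ tiles the interval
$[1,w]_R$, and give a criterion for recognizing cutting points.

\subsection{Blocks and tilings}

\begin{definition}[{\cite[Definitions~3.2 and~3.5]{HST}}]
  A set $J\subseteq I$ is a \emph{left block} of $w$ if $W_Jw=wW_K$ for some
  $K\subseteq I$. The shortest element $v=\lcoset{w}{J}=w^K$ of this coset is a
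  \emph{cutting point} of $w$. We write $v\cuteq w$, and $v\cut w$ if also
  $v\ne w$. The block $J$ is \emph{reduced} if it is the support of $wv^{-1}$.
\end{definition}

Note that $w\cuteq w$, and that $v\cuteq w$ implies $v\le_R w$.

\begin{lemma}[{cf.~\cite[Proposition~3.7]{HST}}]
  \label{lemma.tiling}
  Let $J$ be a left block of $w$, and write $w=cv$ with $v=\lcoset{w}{J}$. Then
  $\InvL(w)=\InvL(c)\sqcup\InvL(v)$. For $a\in W_J$ and $u\in\lcoset{W}{J}$,
  \[
    au\le_R w\iff a\le_R c\ \text{ and }\ u\le_R v.
  \]
\end{lemma}

\begin{proof}
  For $a\in W_J$ we have $av\in vW_K$, so $v\le_R av$. Since $\InvL(v)$ avoids
  $\Phi_J$, \eqref{equation.inversions} gives $\InvL(v)\subseteq a\InvL(v)$.
  Thus $W_J$ stabilizes $\InvL(v)$. Both claims now follow by
  applying~\eqref{equation.inversions} to $cv$ and to $au$.
\end{proof}

The next lemma is needed only to match the indexing by blocks in
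Theorem~\ref{theorem.simple}(iii).

\begin{lemma}
  \label{lemma.reduced}
  Every cutting point of $w$ equals $\lcoset{w}{J}$ for some reduced left block
  $J$. For reduced left blocks $J$ and $J'$, we have $J\subseteq J'$ if and only
  if $\lcoset{w}{J'}\le_R\lcoset{w}{J}$.
\end{lemma}

\begin{proof}
  Let $v$ be the shortest element of $W_Jw=wW_K$. For $j\in J$, the element
  $s_jv\in vW_K$ has length $\ell(v)+1$, so $v^{-1}s_jv$ is a simple reflection.
  Hence every $J_0\subseteq J$ satisfies $W_{J_0}v=vW_{K_0}$ for some $K_0$.
  Taking for $J_0$ the support of $wv^{-1}$ proves the first claim.

  Now write $w=cv=c'v'$ with $v=\lcoset{w}{J}$ and $v'=\lcoset{w}{J'}$. If
  $J\subseteq J'$, then $v\in W_{J'}w=v'W_{K'}$, so $v'\le_R v$. If $v'\le_R v$,
  then $c\le_R c'$ by the first claim of Lemma~\ref{lemma.tiling}, and comparing
  supports gives $J\subseteq J'$.
\end{proof}

\subsection{A criterion for cutting points}

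\begin{lemma}
  \label{lemma.criterion}
  Let $u\le_R w$, and let $A$ be the set of ascents of $u$. If $u\le_L z$ for
  all $z\in uW_A\cap[1,w]_R$, then $u\cuteq w$.
\end{lemma}

\begin{proof}
  Put $\Gamma=\InvR(u)$, a subset of $\Phi^+\setminus\Phi_A$. Write
  $w=us_{i_1}\cdots s_{i_m}$ as a reduced product. We show by induction on $p$
  that $i_p\in A$ and $s_{i_p}\Gamma=\Gamma$.

  Let $i=i_p$ and $y=s_{i_1}\cdots s_{i_{p-1}}$, so that $y\in W_A$ and
  $y\Gamma=\Gamma$. Since $uy\alpha_i>0$, we have $y\alpha_i\notin\Gamma$. Hence
  $\alpha_i\notin\Gamma$, that is, $i\in A$. As $ys_i\in W_A$, the roots in
  $ys_i\Gamma$ are positive. By hypothesis $u\le_L uys_i$, so $u$ sends them to
  negative roots. Therefore $ys_i\Gamma=\Gamma$, and $s_i\Gamma=\Gamma$.

  Let $K=\{i_1,\dots,i_m\}$. For $k\in K$ we now have
  $\Gamma\subseteq\InvR(us_k)$, so $us_k$ covers $u$ in left order and
  $us_ku^{-1}$ is a simple reflection. Thus $uW_K=W_Ju$ for some $J$. This coset
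  contains $w$, and $u$ is its shortest element because $K\subseteq A$.
\end{proof}

\section{Combinatorics of $M(W)$}
\label{section.monoid}

In this section we show that $M$ preserves left order, and use this to describe
right multiplication by a generator.

\begin{lemma}[{cf.~\cite[Proposition~4.3]{HST}}]
  \label{lemma.order}
  If $f\in M$ and $a\le_L b$, then $a.f\le_L b.f$.
\end{lemma}

\begin{proof}
  We may assume that $f\in\{\pi_i,\opi_i\}$ and that $b=s_ja$ covers $a$. If $i$
  is a descent of both elements or of neither, then $(a.f,b.f)$ is $(a,b)$ or
  $(as_i,bs_i)$, and is again a cover. Otherwise $s_j$ changes the sign of
  $a\alpha_i$. Then $a\alpha_i=\pm\alpha_j$, so $b=as_i$ and $a.f=b.f$.
\end{proof}

Define the \emph{shape} of $f\in M$ by $\sh(f)=(1.f)(w_0.f)^{-1}w_0$. Since
$1.f\le_L w_0.f$,
\begin{equation}
  \label{equation.shape}
  \ell(\sh(f))=\ell(w_0)-\ell(w_0.f)+\ell(1.f).
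\end{equation}
A \emph{translate} of $f$ is a map $z\mapsto(z.f)d$ with $d\in W$ fixed. It has
the same shape as $f$, and is determined by $f$ and its own value at $1$.

\begin{lemma}
  \label{lemma.translate}
  Let $f\in M$, $w=\sh(f)$, $u=1.f$, and $g\in\{\pi_i,\opi_i\}$. Then
  $u\le_R w$. If $us_i\le_R w$, then $fg$ is a translate of $f$. Otherwise
  $\ell(\sh(fg))>\ell(w)$.
\end{lemma}

\begin{proof}
  Put $t=w_0w^{-1}$, so that $w_0.f=tu$. For $z\in W$ we have
  $\ell(tz)-\ell(t)=\ell(w)-\ell(z^{-1}w)$, and therefore
  \[
    z\le_R w\iff\ell(tz)=\ell(t)+\ell(z).
  \]
  By Lemma~\ref{lemma.order}, the image of $f$ lies between $u$ and $tu$ in left
  order. In particular $tu$ is reduced, so $u\le_R w$. Moreover, $us_i\le_R w$
  if and only if $i$ is a descent of both $u$ and $tu$ or of neither. In that
  case $i$ is a descent of every element of the image of $f$ or of none, so $fg$
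  is a translate of $f$. In the other case $i$ is a descent of $tu$ only. Then
  $g$ either raises $u$ and fixes $tu$, or fixes $u$ and lowers $tu$, and we
  conclude by~\eqref{equation.shape}.
\end{proof}

\section{Translation modules and their submodules}
\label{section.translation}

We construct the modules $T_w$ in Section~\ref{ss.translation}, and embed $T_v$
in $T_w$ for $v\cuteq w$ in Section~\ref{ss.embedding}. The eigenbasis of
Section~\ref{ss.eigenbasis} is then used in Section~\ref{ss.submodules} to show
that every submodule is a sum of such $T_v$.

\subsection{Translation modules}
\label{ss.translation}

The \emph{translation module} $T_w$ is the vector space with basis $[1,w]_R$, on
which $g\in\{\pi_i,\opi_i\}$ acts by
\begin{equation}
  \label{equation.action}
  u*g=\begin{cases}
    u.g&\text{if $us_i\le_R w$,}\\
    0&\text{otherwise.}
  \end{cases}
\end{equation}
The symbol $*$ distinguishes this action from the action on $W$.

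\begin{proposition}
  \label{proposition.translation}
  Formula~\eqref{equation.action} makes $T_w$ a $\K M$-module, generated by any
  one element of $[1,w]_R$. Every simple $\K M$-module is a quotient of some
  $T_w$.
\end{proposition}

\begin{proof}
  Let $f\in M$ be any element of shape $w$. Such elements exist: take the
  product of the $\pi_i$ along a reduced word for $w$. For $u\le_R w$, let $f_u$
  be the translate of $f$ with $1.f_u=u$. Let $F\subseteq\K M$ be spanned by the
  elements whose shape is longer than $w$.

  By Lemma~\ref{lemma.translate}, $F$ is a right ideal. The same lemma shows
  that, if $f_u\in M$ and $g\in\{\pi_i,\opi_i\}$, then $f_ug=f_{u.g}$ when
  $us_i\le_R w$, and $f_ug\in F$ otherwise. The Hasse diagram of $[1,w]_R$ is
  connected, and the generators traverse each of its edges in both directions.
  Starting from $f=f_{1.f}$, we find that all the $f_u$ lie in $M$. Their classes
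  form a basis of a submodule of $\K M/F$, which obeys~\eqref{equation.action}
  and is generated by any one of them.

  Given a simple module $S$, choose $f\in M$ with $Sf\ne0$ whose shape $w$ is as
  long as possible, and $x\in S$ with $xf\ne0$. The morphism $h\mapsto xh$ from
  $\K M$ to $S$ vanishes on $F$ but not on $f$. It therefore induces a nonzero,
  hence surjective, morphism $T_w\to S$.
\end{proof}

The proof also shows that $\{f_u\}=\{h\in M\mid hM=fM\}$. So $T_w$ is the right
class module of~\cite[Definition~6.3]{HST}.

\subsection{Left antisymmetric submodules}
\label{ss.embedding}

\begin{proposition}[{cf.~\cite[Proposition~6.7]{HST}}]
  \label{proposition.embedding}
  For $v\cuteq w$, the formula
  \[
    \iota_v(u)=\sum_{a\le_R wv^{-1}}(-1)^{\ell(a)}\,au\qquad(u\le_R v)
  \]
  defines an injective morphism of modules $\iota_v:T_v\to T_w$.
\end{proposition}

\begin{proof}
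  Keep the notation of Lemma~\ref{lemma.tiling}. We have $[1,c]_R\subseteq W_J$
  and $[1,v]_R\subseteq\lcoset{W}{J}$. So the $\iota_v(u)$ are nonzero vectors of
  $T_w$ supported on distinct cosets $W_Ju$, and $\iota_v$ is injective. Take
  $u\le_R v$ and $g\in\{\pi_i,\opi_i\}$. Deodhar's lemma leaves two cases.

  Suppose $us_i\in\lcoset{W}{J}$, and let $a\le_R c$. Then $i$ is a descent of
  $au$ if and only if it is one of $u$. By Lemma~\ref{lemma.tiling},
  $aus_i\le_R w$ if and only if $us_i\le_R v$. Hence
  $\iota_v(u)*g=\iota_v(u*g)$, term by term.

  Suppose $us_i=s_ju$ with $j\in J$. Then $us_i\not\le_R v$, so $u*g=0$ in $T_v$.
  In $\iota_v(u)$, the term $au$ is killed by $g$ if $as_j\not\le_R c$, by
  Lemma~\ref{lemma.tiling}. The other terms form pairs $\{au,aus_i\}$ with
  opposite signs and the same image under $g$. So $\iota_v(u)*g=0$ as well.
\end{proof}

From now on we identify $T_v$ with its image in $T_w$. For a left block $J$ with
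$v=\lcoset{w}{J}$, this submodule is also denoted by $P_J^{(w)}$.

\begin{remark}
  Up to sign, the $\iota_v(u)$ form the basis of $P_J^{(w)}$ given in the proof
  of~\cite[Proposition~6.7]{HST}. The conditions of~\cite[Definition~6.6]{HST},
  which ask for left antisymmetry under simple reflections only, can define a
  larger space. For $w=s_1s_2$ and $J=I$ in type $A_2$, they hold for both
  $1-s_1$ and $s_1s_2$, whereas $T_1$ has dimension one. The main theorem
  of~\cite{HST} concerns the copy of $T_v$, as here.
\end{remark}

\subsection{An eigenbasis}
\label{ss.eigenbasis}

For each $u\in W$, fix a reduced word $i_1\cdots i_k$ and put
\[
  e_u=\opi_{i_k}\cdots\opi_{i_1}\,\pi_{i_1}\cdots\pi_{i_k}.
\]
This is the idempotent denoted by $\tilde e_u$ in~\cite{HST}.

\begin{lemma}[{cf.~\cite[Lemma~6.14]{HST}}]
  \label{lemma.idempotent}
  Let $u\in W$ and $z\le_R w$. If $u\le_L z$, then $z*e_u=z$ in $T_w$. Otherwise
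  $z*e_u$ is zero, or is an element $z'$ with $u\le_L z'$ and $\ell(z')>\ell(z)$.
\end{lemma}

\begin{proof}
  If $z=au$ is reduced, the factors of $e_u$ lead from $z$ down to $a$ and back,
  along edges of $[1,z]_R$. Hence $z*e_u=z$.

  In general $z*e_u$ is $0$ or $z.e_u$. Put $a=z.\opi_{i_k}\cdots\opi_{i_1}$.
  Lemma~\ref{lemma.order}, applied to $z\le_L w_0$, gives $a\le_L w_0u^{-1}$.
  Thus $au$ is reduced, and $z.e_u=au\ge_L u$. Finally
  $\ell(a)\ge\ell(z)-k$, with equality only if all $k$ factors lower the length,
  in which case $z=au$.
\end{proof}

For $x\in T_w$, write $x_z$ for the coefficient of $z$ in $x$. Call $z$ a
\emph{lowest term} of $x$ if it has minimal length among the elements with
$x_z\ne0$. For a submodule $N$, let $\Lambda(N)$ be the set of all lowest terms
of nonzero vectors of $N$.

\begin{proposition}
  \label{proposition.eigenbasis}
  The module $T_w$ has a basis $(b_z)_{z\le_R w}$, with
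  $b_z=z+(\text{longer terms})$, such that every operator diagonal in this basis
  is induced by an element of $\K M$. Each submodule $N$ has basis
  $\{b_z\mid z\in\Lambda(N)\}$.
\end{proposition}

\begin{proof}
  Order $[1,w]_R$ by increasing length. By Lemma~\ref{lemma.idempotent}, $e_u$ is
  triangular on $T_w$. Its diagonal entry at $z$ is $1$ if $u\le_L z$, and $0$
  otherwise. As $u$ and $z$ range over $[1,w]_R$, these entries form a
  unitriangular matrix. So a linear combination $h$ of the $e_u$ can be given
  any diagonal we like, and we choose it such that
  \[
    z*h=\lambda_z z+(\text{longer terms})
  \]
  with pairwise distinct $\lambda_z\in\K$. Then $h$ has eigenvectors $b_z$ of the
  stated form, and the polynomials in $h$ give all diagonal operators.

  It follows that $N$ is spanned by the $b_z$ that it contains. The lowest terms
  of a linear combination of the $b_z$ are the shortest indices occurring in it,
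  so $b_z\in N$ if and only if $z\in\Lambda(N)$.
\end{proof}

\begin{remark}
  \label{remark.finite}
  This is our only use of the assumption that $\K$ is infinite, and it can be
  avoided. Over any field, taking diagonals maps the algebra generated by the
  $e_u$ in $\End(T_w)$ onto $\K^{[1,w]_R}$, with nilpotent kernel. Lift the
  coordinate idempotents to orthogonal idempotents $\epsilon_z$, and put
  $b_z=z*\epsilon_z$.
\end{remark}

\subsection{The submodules of $T_w$}
\label{ss.submodules}

We come to the main step.

\begin{proposition}
  \label{proposition.maximal}
  Let $N$ be a submodule of $T_w$, and let $u$ be maximal in $\Lambda(N)$ for
  right order. Then $u\cuteq w$.
\end{proposition}

\begin{proof}
  Let $A$ be the set of ascents of $u$. Let $Z$ be the set of those $z\le_R w$
  whose coset $zW_A$ contains an element $z'\ge_L u$. One passes from $z'$ to
  $z^A$ by operators $\opi_i$ with $i\in A$, which fix $u$ and preserve left
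  order. Hence $u\le_L z^A\le_R z$, and $u$ is the unique shortest element of
  $Z$.

  Let $V$ be the space of vectors of $N$ supported on $Z$. For $i\in A$, it is
  stable under $\pi_i$ and $\opi_i$, and so under $\tau_i=1-\pi_i-\opi_i$. This
  operator is a signed permutation of $[1,w]_R$:
  \[
    z*\tau_i=\begin{cases}
      -zs_i&\text{if $zs_i\le_R w$,}\\
      z&\text{otherwise.}
    \end{cases}
  \]
  We claim that
  \begin{equation}
    \label{equation.invariance}
    (x*\tau_i)_u=x_u\qquad\text{for all $x\in V$ and $i\in A$.}
  \end{equation}
  This is clear if $us_i\not\le_R w$. Otherwise, consider $x*\pi_i\in V$. It does
  not involve $u$, since $i$ is an ascent of $u$, so all its terms have length at
  least $\ell(us_i)$. By maximality $us_i\notin\Lambda(N)$, so $us_i$ does not
  occur in it either. Thus $x_u+x_{us_i}=0$, which
  is~\eqref{equation.invariance}.

  Now take $x=b_u*e_u\in N$. By Lemma~\ref{lemma.idempotent}, $x_u=1$ and every
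  term $z$ of $x$ satisfies $u\le_L z$. In particular $x\in V$. Any
  $z\in uW_A\cap[1,w]_R$ is a reduced product $us_{i_1}\cdots s_{i_p}$ with all
  indices in $A$, and $\tau_{i_p}\cdots\tau_{i_1}$ is a signed permutation
  sending $z$ to $\pm u$. By~\eqref{equation.invariance},
  \[
    \pm x_z=(x*\tau_{i_p}\cdots\tau_{i_1})_u=x_u=1.
  \]
  So $z$ is a term of $x$, and $u\le_L z$. Lemma~\ref{lemma.criterion} now gives
  $u\cuteq w$.
\end{proof}

The $-\tau_i$ are the operators called $s_i$ in~\cite[Section~6.2]{HST}. Up to
signs they are Bender--Knuth involutions; see~\cite{BDHKL} for these in general
Coxeter groups.

\begin{theorem}
  \label{theorem.submodules}
  For $v\cuteq w$, the submodule $T_v$ of $T_w$ has basis
  $\{b_z\mid z\le_R v\}$ and is generated by $b_v$. Every submodule of $T_w$ is a
  sum of submodules of this form.
\end{theorem}

\begin{proof}
  For $u\le_R v$, the only lowest term of $\iota_v(u)$ is $u$. Hence
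  $\Lambda(T_v)=[1,v]_R$, and Proposition~\ref{proposition.eigenbasis} gives the
  basis. Since the $\iota_v(u)$ have disjoint supports,
  $b_v=\sum_{u\le_R v}(b_v)_u\,\iota_v(u)=\iota_v(v)$. This vector generates
  $T_v$ by Proposition~\ref{proposition.translation}.

  Let $N$ be a submodule and $z\in\Lambda(N)$. Choose $v\ge_R z$ maximal in
  $\Lambda(N)$. Then $v\cuteq w$ by Proposition~\ref{proposition.maximal}, and
  $b_v\in N$. Hence $b_z\in T_v\subseteq N$, and these $b_z$ span $N$.
\end{proof}

\section{Representation theory of $M(W)$}
\label{section.representations}

We now deduce the main theorem of~\cite{HST} from
Theorem~\ref{theorem.submodules}, and then recover the structure of the
$w$-biHecke algebra.

\subsection{Simple modules}

\begin{theorem}[{\cite[Theorem~7.1]{HST}}]
  \label{theorem.simple}
  For $w\in W$, put $S_w=T_w/\sum_{v\cut w}T_v$.
  \begin{enumerate}[(i)]
  \item The $S_w$ are simple and pairwise non-isomorphic, and every simple
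    $\K M$-module is isomorphic to one of them. Thus $\K M$ has exactly $|W|$
    simple modules and $|W|$ indecomposable projective modules, up to
    isomorphism.
  \item The module $S_w$ is the top $T_w/\operatorname{rad}T_w$ of $T_w$, and
    \[
      \dim S_w=\Big|[1,w]_R\setminus\bigcup_{v\cut w}[1,v]_R\Big|\,.
    \]
  \item For each reduced left block $J$ of $w$,
    \[
      S_J^{(w)}:=P_J^{(w)}\Big/\sum_{J'\supsetneq J}P_{J'}^{(w)}
      \ \cong\ S_{\lcoset{w}{J}}\,,
    \]
    where $J'$ runs over reduced left blocks of $w$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  For $v\cuteq w$, let $R_v$ be the sum of the $T_{v'}$ with $v'\cuteq w$ and
  $v'<_R v$. By Theorem~\ref{theorem.submodules}, $R_v$ has as basis the $b_z$
  with $z$ in the union of the intervals $[1,v']_R$. So it lies in $T_v$ and does
  not contain $b_v$. By the same theorem, it contains every proper submodule of
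  $T_v$. Hence $R_v$ is the unique maximal submodule of $T_v$.

  Taking $v=w$ proves~(ii), and shows that $S_w$ is the only simple quotient of
  $T_w$. Taking $v=\lcoset{w}{J}$, Lemma~\ref{lemma.reduced} gives
  $S_J^{(w)}=T_v/R_v$. This is a simple quotient of $T_v$, so it is isomorphic to
  $S_v$, proving~(iii).

  By Proposition~\ref{proposition.translation}, every simple module is isomorphic
  to some $S_w$. Suppose that $S_w\cong S_{w'}$, with $\ell(w')\le\ell(w)$. Since
  $e_w$ fixes the generator $w$ of $T_w$, it does not annihilate $S_w$, and so
  does not annihilate $T_{w'}$. By Lemma~\ref{lemma.idempotent}, there is then an
  element $z$ with $w\le_L z\le_R w'$. Comparing lengths gives $w=w'$. Finally,
  over a finite-dimensional algebra, taking tops is a bijection from the
  isomorphism classes of indecomposable projective modules to those of simple
  modules~\cite[Section~54]{CR}. This proves~(i).
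\end{proof}

\begin{example}
  The permutation $w=4312$ has cutting points $1234$, $4123$, $3412$, and
  $4312$. Their translation modules have dimensions $1$, $4$, $6$, and $12$. The
  only other nonzero submodule of $T_w$ is its radical $T_{4123}+T_{3412}$, of
  dimension $9$. Hence $\dim S_{4312}=3$, in agreement
  with~\cite[Example~7.3]{HST}.
\end{example}

\subsection{The $w$-biHecke algebra}

Let $\HW$ be the image of $\K M$ in $\End(T_w)$. The following description is
part of~\cite[Theorem~6.17]{HST}, from which Theorem~\ref{theorem.simple}(ii) was
originally derived.

\begin{corollary}
  Each $z\le_R w$ has a least cutting point $\kappa(z)$ of $w$ above it in right
  order. The algebra $\HW$ consists of all linear operators on $T_w$ which
  stabilize every $T_v$ with $v\cuteq w$, and
  \[
    \dim\HW=\big|\{(z,z')\in[1,w]_R^2\mid\kappa(z')\le_R\kappa(z)\}\big|.
  \]
  Its indecomposable projective modules are these $T_v$, and its simple modules
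  are their tops $S_v$. It is Morita equivalent to the incidence algebra of the
  set of cutting points of $w$, on which the relations $\cuteq$ and $\le_R$
  agree.
\end{corollary}

\begin{proof}
  The submodule generated by $b_z$ is a sum of modules $T_v$. One of them
  contains $b_z$, and so equals the whole sum. This $v$ is $\kappa(z)$.

  Let $E_{z,z'}$ be the matrix unit sending $b_z$ to $b_{z'}$. Since $\HW$
  contains all the $E_{z,z}$, it is spanned by the matrix units it contains. It
  contains $E_{z,z'}$ if and only if $b_{z'}\in b_z*\HW=T_{\kappa(z)}$, that is,
  $\kappa(z')\le_R\kappa(z)$. Any operator stabilizing all the $T_v$ sends $b_z$
  into $T_{\kappa(z)}$, and therefore lies in $\HW$.

  The regular module is the direct sum of the $E_{z,z}\HW\cong T_{\kappa(z)}$,
  which have simple tops. This gives the projective and simple modules. The
  idempotent $E=\sum_{v\cuteq w}E_{v,v}$ picks one summand of each isomorphism
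  type. So $\HW$ is Morita equivalent to $E\,\HW E$, which is the incidence
  algebra with basis the $E_{v,v'}$ for cutting points $v'\le_R v$.

  Finally, for such a pair, $N=\iota_v^{-1}(T_{v'})$ is a submodule of $T_v$.
  Since $\iota_v$ preserves lowest terms, $\Lambda(N)=[1,v']_R$.
  Proposition~\ref{proposition.maximal}, applied to $v$, gives $v'\cuteq v$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDHKL}
G.~Barkley, C.~Defant, E.~Hodges, N.~Kravitz, and M.~Lee,
\emph{Bender--Knuth billiards in Coxeter groups}, arXiv:2401.17360.

\bibitem{BB}
A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter groups},
Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem{CR}
C.~W. Curtis and I.~Reiner, \emph{Representation theory of finite groups and
associative algebras}, Interscience, 1962.

\bibitem{GP}
M.~Geck and G.~Pfeiffer, \emph{Characters of finite Coxeter groups and
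Iwahori--Hecke algebras}, Oxford University Press, 2000.

\bibitem{HST09}
F.~Hivert, A.~Schilling, and N.~M. Thi\'ery, \emph{Hecke group algebras as
quotients of affine Hecke algebras at level $0$}, J. Combin. Theory Ser. A
\textbf{116} (2009), 844--863; arXiv:0804.3781.

\bibitem{HST10}
F.~Hivert, A.~Schilling, and N.~M. Thi\'ery, \emph{The biHecke monoid of a finite
Coxeter group}, FPSAC 2010, DMTCS Proc. \textbf{AN} (2010), 307--318;
arXiv:0912.2212.

\bibitem{HST}
F.~Hivert, A.~Schilling, and N.~M. Thi\'ery, \emph{The biHecke monoid of a finite
Coxeter group and its representations}, Algebra Number Theory \textbf{7} (2013),
595--671; arXiv:1012.1361.

\bibitem{HT}
F.~Hivert and N.~M. Thi\'ery, \emph{The Hecke group algebra of a Coxeter group
and its representation theory}, J. Algebra \textbf{321} (2009), 2230--2258;
arXiv:0711.1561.

\bibitem{Humphreys}
J.~E. Humphreys, \emph{Reflection groups and Coxeter groups},
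Cambridge University Press, 1990.

\bibitem{Norton}
P.~N. Norton, \emph{$0$-Hecke algebras}, J. Austral. Math. Soc. Ser. A
\textbf{27} (1979), 337--357.

\bibitem{Ram}
A.~Ram, \emph{Affine Hecke algebras and generalized standard Young tableaux},
J. Algebra \textbf{260} (2003), 367--415.

\end{thebibliography}

\end{document}
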